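# POROD TAILS WITH AND WITHOUT TOPOLOGICAL DEFECTS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The power-law tail of the structure factor of an ordering $n$-component field in $d$ dimensions is usually attributed to topological defects. For $n>d+1$ there are neither defects nor textures, and a decay faster than any power has been expected. Is this expectation correct? We show that it fails in three dimensions. For nonconserved fixed-length spins in a periodic box, with $3\le d\le 6$, any $n>d$ and smooth gaussian initial conditions, the shell-averaged structure factor is at least $k^{-\chi-o(1)}$, where $\chi=2d+2+2\kappa(n-d-1)$. The number $\kappa>1$ depends only on $d$, and is the growth rate of an instability of a self-similar collapse. For $2\le n\le d$ we prove that the Bray–Humayun amplitude of the $k^{-(d+n)}$ tail is the sharp lower bound for defects of arbitrary shape.

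## 1. INTRODUCTION

The scattering from a system undergoing phase ordering is governed at large wavenumber by its sharpest features. For a scalar order parameter these are domain walls, and they produce Porod's law. The extension to $n$-component fields [1,2] plays a central part in Bray's review of the subject [3], where it supplies the input to the growth laws. For $n\le d$ it reads

$$S(k)\simeq \frac{A_{n,d}\,\rho_{def}}{k^{d+n}},\qquad A_{n,d}=\frac{(4\pi)^{(d+n)/2}}{\pi}\,\frac{\Gamma^2((n+1)/2)\,\Gamma(d/2)}{\Gamma(n/2)}, \tag{1}$$

where $\rho_{def}$ is the amount of defect core per unit volume. The amplitude was calculated by Bray and Humayun [4] for radially symmetric defects.

The review leaves open what replaces (1) when $n>d$. For textures, $n=d+1$, Rutenberg and Bray [5] estimated the tail from a population of small collapsing textures. For self-similar collapse, counting of that kind suggests $k^{-(2d+2)}$. For $n>d+1$ the evidence has pointed away from power laws. Toyoki fitted a power to his data (see [3]), but the later simulations of Rojas and Bray [6], in $d=1$ and $2$, were well described by stretched exponentials. The same authors derived an exponential tail, in every dimension, from an approximate large-$n$ equation. They regarded a Porod tail as unphysical for $n>d+1$, and noted that a physical picture of the tail was lacking.

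The main result of this article supplies a mechanism, and a proof, for $3\le d\le6$. A field with too many components to support a defect can still come arbitrarily close to a singularity. The probability of reaching a small scale $r$ is at least a power of $r$, so the structure factor cannot decay faster than a power for any finite $n$. I know of no earlier result of this kind for $n>d+1$. For $n=d+1$ the new element is the proof.

The second result removes the assumption of radial symmetry from (1). For $n=1$ the law is already a theorem, in an averaged form [7]. For $n=2$ the corresponding lower bounds are those for the logarithmic energy of vortices [8]. For point defects, Zapotocky and Goldbart [9] argued that the symmetric amplitude is a lower bound. We prove this for all $2\le n\le d$, with no assumption on the form of the field around the defects.

Section 2 defines the models and states the two results. Section 3 deals with defects, and section 4, which is independent of it, with their absence. Section 5 summarizes what has and has not been shown.

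## 2. MODELS AND RESULTS

We work with unit vector fields, $|\phi|=1$, in a periodic box of side $\Lambda$ and volume $V=\Lambda^d$. The structure factor is

$$S(\mathbf k)=\langle|\phi_{\mathbf k}|^2\rangle,\qquad \phi_{\mathbf k}=V^{-1/2}\int d^dx\,e^{-i\mathbf k\cdot\mathbf x}\phi(\mathbf x).$$

The area of the unit sphere in $\mathbb R^d$ is written $S_d$.

### 2.1 SYSTEMS WITH DEFECTS

Let $2\le n\le d$, and let $\phi$ be measurable. By a *defect set* we mean a $C^1$ submanifold $\Sigma$ of dimension $d-n$ with two properties:

- near each of its points, $\phi$ is continuous off $\Sigma$;
- $\phi$ has non-zero degree on small normal spheres around $\Sigma$.

We let $V\rho_{def}$ be the $(d-n)$-dimensional measure of $\Sigma$. Any other singularities of $\phi$ are unrestricted.

A general field need not have a pure power tail, so we define the amplitude as a mean over scales:

$$A=\liminf_{\epsilon\to0^+}\ \frac{(2\pi)^d}{S_d}\,\frac{\epsilon}{V}\sum_{\mathbf k}k^{n-\epsilon}S(\mathbf k). \tag{2}$$

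If $S\simeq A'k^{-(d+n)}$ at large $k$, then $A=A'$.

**Theorem 1.** *For every field, and hence for every ensemble, $A\ge A_{n,d}\,\rho_{def}$. The constant is sharp. Among point defects with a smooth, scale-independent angular profile, only the radial one (up to orthogonal transformations) attains it. Defects of unit charge can have arbitrarily large amplitude.*

### 2.2 SYSTEMS WITHOUT DEFECTS

Now let $3\le d\le6$ and $n\ge d+1$. The fixed-length form of nonconserved (model A) dynamics is

$$\partial_t\phi=\nabla^2\phi+|\nabla\phi|^2\phi . \tag{3}$$

We take $\phi(\mathbf x,0)=m/|m|$. The $n$ components of $m$ are independent, translation-invariant gaussian fields of zero mean. Their Fourier variances $\Delta(\mathbf k)$ are all positive, and decrease faster than any power. An example is $\Delta=\exp(-k^2\ell^2)$.

Solutions of (3) can become singular. We use only those realizations which remain smooth up to the time of observation. The others contribute non-negatively to $S$, however they are continued.

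Equation (3) has self-similar solutions $\phi=U(\mathbf x/\sqrt{T-t})$ of the form

$$U(\mathbf y)=(\hat{\mathbf y}\sin f(y),\ \cos f(y),\ 0,\dots,0), \tag{4}$$

where

$$f''+\Big(\frac{d-1}{y}-\frac y2\Big)f'-\frac{d-1}{2y^2}\sin 2f=0 . \tag{5}$$

We use the following theorem of Fan [10], as stated in [11]. *For $3\le d\le6$, equation (5) has a smooth solution with $f(0)=0$, $f'(0)>0$ and $f'=O(y^{-3})$ at infinity, which crosses $\pi/2$ exactly once.*

Fix such a solution, and let $\kappa$ be the largest eigenvalue of the scalar operator

$$H=\nabla^2-\tfrac12\mathbf y\cdot\nabla+|\nabla U|^2,\qquad |\nabla U|^2=f'^2+\frac{(d-1)\sin^2f}{y^2}, \tag{6}$$

which is self-adjoint for the weight $e^{-y^2/4}$. The number $\kappa$ does not depend on $n$, and we shall see that $\kappa>1$.

**Theorem 2.** *There is a constant $\Lambda_0(n,d)$ such that the following holds for any $t>0$ and $\Lambda\ge\Lambda_0\sqrt t$. Let $\bar S(K,t)$ be the mean of $S(\mathbf k,t)$ over $K\le k\le2K$. Then*

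$$\liminf_{K\to\infty}\frac{\ln\bar S(K,t)}{\ln K}\ \ge\ -\chi,\qquad \chi=2d+2+2\kappa\,(n-d-1). \tag{7}$$

In three dimensions $\chi=8+2\kappa(n-4)$. The condition on $\Lambda$ says that the box is large compared with the coarsening length $t^{1/2}$.

## 3. THE TAIL AMPLITUDE FOR $n\le d$

Put $s=(n-\epsilon)/2$ and $E_s=\sum_{\mathbf k}k^{2s}|\phi_{\mathbf k}|^2$. We must bound $\epsilon E_s$ from below. The plan is to reduce $E_s$ to an integral over spheres surrounding a defect, and to use the degree on each sphere.

### 3.1 AN INEQUALITY ON THE SPHERE

Let $u$ be a continuous map of the unit sphere of $\mathbb R^n$ to itself. Let $P_l$ be the mean square of its component in the spherical harmonics of order $l$, so that $\sum_lP_l=1$. Define

$$\nu_0=0,\qquad \nu_l=\frac{\Gamma(l+n-1)}{\Gamma(l)\Gamma(n)}\quad(l\ge1).$$

Thus $\nu_1=1$ and $\nu_2=n$. It is known that $\sum_l\nu_lP_l$ is unchanged when $u$ is composed with a conformal map of its domain [12].

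**Lemma 1.** *If $u$ has non-zero degree, then $\sum_l\nu_lP_l\ge1$.*

*Proof.* We use Hersch's balancing argument [13]. For $|\mathbf b|<1$ consider the conformal maps

$$\gamma_{\mathbf b}(\mathbf x)=\mathbf b+(1-b^2)\,\frac{\mathbf x+\mathbf b}{|\mathbf x+\mathbf b|^2}.$$

The mean of $u\circ\gamma_{\mathbf b}$ is continuous in $\mathbf b$, and tends to $u(\mathbf b_0)$ as $\mathbf b$ tends to a boundary point $\mathbf b_0$. It is therefore an extension of $u$ to the ball, and it must vanish somewhere because the degree is non-zero. For that $\mathbf b$, the map $u\circ\gamma_{\mathbf b}$ has $P_0=0$. Since $\nu_l\ge1$ for $l\ge1$, the claim follows by invariance. ∎

### 3.2 POINT DEFECTS

The unitary Fourier transform in $\mathbb R^n$ sends $r^{-n/2+z}Y_l$ to $(-i)^l\,b_l(z)\,k^{-n/2-z}Y_l$, where

$$b_l(z)=2^z\,\frac{\Gamma((l+n/2+z)/2)}{\Gamma((l+n/2-z)/2)} .$$

Put $B_l(s)=b_l(s)^2$. The product formula for the gamma function shows that $|\Gamma(a+i\tau)|/\Gamma(a)$ increases with $a>0$. Hence $|b_l(s+i\tau)|^2\ge B_l(s)$ for $0<s<n/2$.

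Plancherel's theorem for the Mellin transform in $r$ then gives the Hardy–Rellich inequality in the form due to Yafaev [14]. For $F\in L^2(\mathbb R^n)$,

$$\int d^nk\,k^{2s}|\hat F|^2\ \ge\ S_n\int_0^\infty dr\,r^{\epsilon-1}\sum_lB_l(s)\,P_l(r). \tag{8}$$

Here $P_l(r)$ refers to the restriction of $F$ to the sphere of radius $r$, about any chosen centre.

**Lemma 2.** *For all sufficiently small $\epsilon\ge0$ and all $l\ge2$, $B_l\ge\frac32\,\nu_lB_1$.*

*Proof.* For $\epsilon\le1/2$ and $l\ge1$,

$$\frac{B_{l+2}}{B_l}=\Big(\frac{l+n-\epsilon/2}{l+\epsilon/2}\Big)^2\ \ge\ \frac{(l+n)(l+n-1)}{l(l+1)}=\frac{\nu_{l+2}}{\nu_l}.$$

So it is enough to treat $l=2$ and $l=3$. At $\epsilon=0$,

$$\frac{B_2}{\nu_2B_1}=\frac{\pi\,\Gamma^2(n/2+1)}{n\,\Gamma^2((n+1)/2)}>\frac\pi2,\qquad \frac{B_3}{\nu_3B_1}=\frac{2(n+1)}{n}>2,$$

where the first inequality is the log-convexity of $\Gamma$. Both ratios are continuous in $\epsilon$. ∎

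Lemmas 1 and 2 show that a map of non-zero degree satisfies

$$\sum_lB_lP_l\ \ge\ B_1\Big(1+\tfrac12\sum_{l\ge2}\nu_lP_l\Big). \tag{9}$$

Suppose that $F$ is a continuous unit field of non-zero degree for $0<r<r_0$. Then (8) and (9) give

$$\epsilon\int d^nk\,k^{2s}|\hat F|^2\ \ge\ S_nB_1(s)\,r_0^{\epsilon}. \tag{10}$$

As $\epsilon\to0$ the right side tends to

$$S_nB_1(n/2)=\frac{2^nS_n}{\pi}\,\Gamma^2\Big(\frac{n+1}{2}\Big),$$

whatever the value of $r_0$.

### 3.3 MANY DEFECTS AND EXTENDED DEFECTS

We next show that separate regions contribute additively. We may suppose $A<\infty$, so that $E_s$ is finite for all $s<n/2$. Put $\Omega_s=(1-\nabla^2)^{s/2}$. Then

$$E_s=\int_{\rm box}|\Omega_s\phi|^2+O(1)\qquad(\epsilon\to0).$$

Let $\theta$ be a smooth cut-off function on $\mathbb R^d$ with small support. The Fourier transform of $\Omega_s(\theta\phi)-\theta\,\Omega_s\phi$ is

$$V^{-1/2}\sum_{\mathbf k}\phi_{\mathbf k}\,\hat\theta(\mathbf q-\mathbf k)\,\big[(1+q^2)^{s/2}-(1+k^2)^{s/2}\big].$$

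The bracket is at most $C(1+k^2)^{(s-1)/2}(1+|\mathbf q-\mathbf k|)^n$ in modulus, and $\hat\theta$ decreases rapidly. By the Cauchy–Schwarz inequality, the $L^2$ norm of this expression stays bounded as $\epsilon\to0$. For finitely many cut-offs with $\sum_j\theta_j^2\le1$ we therefore have

$$\liminf\epsilon E_s\ \ge\ \sum_j\liminf\,\epsilon\int d^dq\,q^{2s}\,|\widehat{\theta_j\phi}|^2 . \tag{11}$$

Now fix $\eta>0$. Choose finitely many disjoint compact pieces $\Sigma_j$ of $\Sigma$, each lying in a graph of slope at most $\eta$ over some $(d-n)$-plane. Their total measure can be made arbitrarily close to that of $\Sigma$. Take cut-offs with disjoint supports and with $\theta_j=1$ near $\Sigma_j$.

In the $j$th term of (11), replace $q^{2s}$ by the smaller quantity $q_\perp^{2s}$, where $\mathbf q_\perp$ is the component normal to the plane. Then undo the Fourier transform along the plane. The result is an integral over normal $n$-planes.

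Every normal plane that meets $\Sigma_j$ contains a point defect to which (10) applies, and by compactness $r_0$ can be taken the same for all of them. The $j$th term is thus at least $S_nB_1(n/2)$ times the projected measure of $\Sigma_j$. Letting $\eta\to0$ and exhausting $\Sigma$, we obtain

$$A\ \ge\ \frac{(2\pi)^d}{S_d}\,S_nB_1(n/2)\,\rho_{def}=A_{n,d}\,\rho_{def}.$$

The statement for an ensemble follows from Fatou's lemma.

### 3.4 THE CASE OF EQUALITY

Let $d=n$. Suppose that $\phi$ is smooth except at finitely many points, and equals a smooth profile $u(\hat{\mathbf r})$ near each of them. Choose the cut-offs so that $\sum_j\theta_j^2=1$, with a single $\theta_j$ non-zero near each defect. The estimate of section 3.3 then makes (11) an equality.

Up to rapidly decreasing terms, the transform of a cut-off defect is that of $u(\hat{\mathbf r})$, which is given by $b_l(n/2)$. Each defect therefore contributes the radial value multiplied by

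$$\sum_{l\ge1}\frac{B_l}{B_1}P_l,\qquad \frac{B_l}{B_1}=\frac{\pi\,\Gamma^2((l+n)/2)}{\Gamma^2(l/2)\,\Gamma^2((n+1)/2)}. \tag{12}$$

By (9), this factor equals one only if $P_l=0$ for all $l\ge2$, and Lemma 1 then forces $P_1=1$. So $u$ is linear and preserves length, which means that it is orthogonal. Conversely, orthogonal maps give equality. Fields that depend on only $n$ coordinates show that the constant is also sharp for $d>n$.

Finally take $u=\gamma_{\mathbf b}$, which has unit charge, and let $b\to1$. If (12) stayed bounded along a sequence, the maps would be bounded in the Sobolev space $H^{n/2}$ of the sphere, and a subsequence would converge uniformly. This is impossible, since they have degree one and converge almost everywhere to a constant. The proof of Theorem 1 is complete. ∎

For $n=d=3$ the hedgehogs $\gamma_{\mathbf b}$ all have the same gradient energy. The amplitude is therefore fixed neither by the charge nor by the energy of a defect.

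## 4. THE TAIL FOR $n>d$

### 4.1 A PHYSICAL ARGUMENT

We begin with a heuristic account of (7), which is not used in the proof. Suppose that a region of size $L$ starts to collapse according to (4). By the time its size is $r$, a perturbation with growth rate $\lambda$ has been amplified by $(L/r)^{2\lambda}$. To reach size $r$, each unstable mode must therefore be tuned to a precision $(r/L)^{2\lambda}$.

There are three kinds of unstable mode. The $d$ shifts of the centre have $\lambda=1/2$, and the shift of the collapse time has $\lambda=1$. In addition, the field can escape into any of the $n-d-1$ components that (4) does not use, with $\lambda=\kappa$.

The chance that a given point lies in a collapsing region of size $r$ is thus about $(r/L)^{2\sigma}$, where

$$\sigma=\frac d2+1+\kappa\,(n-d-1). \tag{13}$$

This is the weight in wavenumbers of order $1/r$, which gives $\chi=d+2\sigma$.

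A proof must show that there are no other unstable modes. It must also control the nonlinear terms and the neutral modes for arbitrarily long times. We take these points in turn.

### 4.2 SIMILARITY VARIABLES

Rescaling space and time preserves our class of ensembles, so we take the time of observation to be $t=1$. For small $r$ put

$$T=1+r^2,\qquad \mathbf y=\frac{\mathbf x}{\sqrt{T-t}},\qquad \tau=\ln\frac{T}{T-t},\qquad w(\mathbf y,\tau)=\phi(\mathbf x,t),$$

regarding $\phi$ as a periodic function on $\mathbb R^d$. The time $t=1$ corresponds to $\tau_f=\ln(T/r^2)$, when $\mathbf y=\mathbf x/r$. Equation (3) becomes

$$\partial_\tau w=\mathcal Lw+|\nabla w|^2w,\qquad \mathcal L=\nabla^2-\tfrac12\mathbf y\cdot\nabla, \tag{14}$$

and $U$ is a stationary solution. Its first two derivatives are bounded, and $\nabla U\to0$ at infinity.

We write $(z,z')=\int d^dy\,e^{-y^2/4}\,z\cdot z'$, with norm $\|z\|$, and $\|z\|_1^2=\|z\|^2+\|\nabla z\|^2$. An integration by parts gives

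$$\|\,y\,z\|^2\le4d\,\|z\|^2+16\,\|\nabla z\|^2 . \tag{15}$$

In particular, sets bounded in $\|\cdot\|_1$ are precompact in $\|\cdot\|$, so all spectra below are discrete. Until section 4.6, constants depend only on $n$ and $d$.

### 4.3 THE UNSTABLE MODES

The quadratic form of $H$ is

$$Q(z)=(|\nabla U|^2z,z)-\|\nabla z\|^2 .$$

The linear modes of (14) about $U$ are the eigenfunctions of $Q$ restricted to *tangent* fields, those with $z\cdot U=0$. Radially symmetric perturbations within the first $d+1$ components have been studied in [15,16]. Random initial conditions require all perturbations. We count them by comparison with the scalar operator $H$, a device also used for harmonic maps of surfaces [17].

**Lemma 3.** *The positive eigenvalues of $Q$ on tangent fields are $1/2$ ($d$ times), $1$ (once) and $\kappa$ ($n-d-1$ times). Moreover $\kappa>1$.*

*Proof.* We first show that $0<f<\pi$ for $y>0$. By (5), the function $Z=y^2f'^2-(d-1)\sin^2f$ obeys

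$$Z'=y\,f'^2\,[\,y^2-2(d-2)\,].$$

So $Z$ decreases strictly from $Z(0)=0$, and then increases strictly to a non-positive limit. Hence $Z<0$ for $y>0$, and $\sin f$ cannot vanish.

Every component of $U$ is annihilated by $H$. In the radial sector the null function $\cos f$ has exactly one zero. By Sturm's theorem this sector has exactly one positive eigenvalue. In the sector of angular momentum one, the null function $\sin f$ is positive, so zero is the top eigenvalue. Higher sectors lie lower still.

Thus $H$ has exactly one positive eigenvalue, $\kappa$, with a radial eigenfunction $g$. On unconstrained $n$-component fields, $Q$ therefore has $n$ positive eigenvalues. By the min-max principle it has at most $n$ on tangent fields.

We now exhibit $n$ of them. Differentiating $\mathcal LU+|\nabla U|^2U=0$ gives

$$H\,\partial_iU=\tfrac12\,\partial_iU+(\cdots)U,\qquad H(\mathbf y\cdot\nabla U)=\mathbf y\cdot\nabla U+(\cdots)U,$$

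where the dots stand for scalar functions. These are $d+1$ independent tangent modes. The remaining $n-d-1$ are $g$ times the unit vectors along the last $n-d-1$ axes.

Finally, $\mathbf y\cdot\nabla U$ has Rayleigh quotient one, and its components are not all multiples of $g$. Hence $\kappa>1$. ∎

Let $\psi_1,\dots,\psi_N$ be orthonormal tangent eigenfunctions for all the eigenvalues $\lambda_j\ge0$, including the zero ones. By Lemma 3, $\sum_j\lambda_j=\sigma$. For any field $z$ write

$$p_j=(z,\psi_j),\qquad z^\perp=z-\sum_jp_j\psi_j .$$

We also need $Q$ on fields that are not tangent. For tangent $\eta$ and scalar $\nu$, integration by parts gives

$$Q(\nu U)=-\|\nabla\nu\|^2,\qquad Q(\eta,\nu U)=-2\,(\nu,\nabla U\cdot\nabla\eta). \tag{16}$$

Write $z=\eta+\nu U$ with $\nu=U\cdot z$, so that $z^\perp=\eta^\perp+\nu U$. The spectral gap below zero, together with the boundedness of $\nabla U$, gives $Q(\eta^\perp)\le-c\,\|\eta^\perp\|_1^2$. Combining this with (16), we find constants $\alpha>0$ and $C$ such that

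$$Q(z)\le\sum_j\lambda_jp_j^2-2\alpha\,\|z^\perp\|_1^2+C\,\|U\cdot z\|\,\|z\|_1 \tag{17}$$

for every $z$.

### 4.4 FIELDS CLOSE TO THE COLLAPSE

Put $M^2=1+\sup|\nabla U|^2$, and choose $R$ so that $|\nabla U|^2\le1/8$ for $y\ge R$. The initial conditions used below will have first and second derivatives bounded by a constant that depends only on $U$.

Let $[\,\cdot\,]$ denote the Hölder seminorm of exponent $1/2$. As long as $|\nabla w|\le M$, Duhamel's formula for (3) gives

$$[\nabla\phi(t)]\le[\nabla\phi(0)]+C\int_0^t\frac{M^2\,dt'}{(t-t')^{3/4}(T-t')}\le\frac{M'}{(T-t)^{3/4}},$$

for a fixed $M'$. This says that $[\nabla w]\le M'$. We call a unit field *admissible* if $|\nabla w|\le M$ and $[\nabla w]\le M'$, and we write

$$v=w-U,\qquad D=|\nabla w|^2-|\nabla U|^2 .$$

**Lemma 4.** *There is a positive, continuous, non-decreasing function $\omega(\delta)$, tending to zero with $\delta$, such that every admissible $w$ with $\|v\|\le2\delta$ satisfies*

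(i) $|D|\le\omega$ *for* $y\le R$;

(ii) $\|\,|v|\,z\|^2+(|D|z,z)\le\omega^2\|z\|_1^2$ *for all* $z$;

(iii) $\|D\psi_j\|+\|\,|v|\,\nabla U\cdot\nabla\psi_j\|\le\omega$ *for each* $j$.

*Proof.* Take admissible fields with $\|v\|\to0$. By the Arzelà–Ascoli theorem, $v$ and $D$ tend to zero locally uniformly. Also $|v|\le2$ and $|D|\le M^2$ everywhere. This gives (i), and (iii) follows by dominated convergence. For (ii), split the integrals at a large radius $R'$. By (15), the outer part is at most $C\|z\|_1^2/R'^2$. ∎

Suppose that $|U\cdot z|\le|v||z|$ pointwise. This holds for $z=v$, since $U\cdot v=-|v|^2/2$. It also holds for any $z$ tangent to $w$, since then $U\cdot z=-v\cdot z$. For such $z$, (ii) gives $\|U\cdot z\|\le\omega\|z\|_1$. We insert this in (17) and use $\|z\|_1^2\le C|p|^2+2\|z^\perp\|_1^2$. For small $\delta$ the result is

$$Q(z)+(|D|z,z)\le\sum_j\lambda_jp_j^2+C\omega\,|p|^2-\alpha\,\|z^\perp\|^2 . \tag{18}$$

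### 4.5 A TRAPPING REGION

From now on $p$ denotes the coordinates of $v$, and $q=\|v^\perp\|$. By (14), $\partial_\tau v=Hv+Dw$. We use (16), together with $w\cdot v=|v|^2/2$ and $w\cdot\psi_j=v\cdot\psi_j$, to obtain the exact equations

$$\tfrac12\,\partial_\tau\|v\|^2=Q(v)+\tfrac12(Dv,v),$$

$$\partial_\tau p_j=\lambda_jp_j+(|v|^2,\nabla U\cdot\nabla\psi_j)+(v,D\psi_j).$$

Suppose that $w$ is admissible, with $|p|\le\delta$ and $q\le\delta$. By (iii), $|\partial_\tau p_j-\lambda_jp_j|\le\omega\|v\|$. With (18) and $q^2=\|v\|^2-|p|^2$, this gives

$$\tfrac12\,\partial_\tau|p|^2\ge-C_1\omega\,\delta^2,\qquad \tfrac12\,\partial_\tau q^2\le-\alpha q^2+C_1\omega\,\delta^2 . \tag{19}$$

To deal with the neutral modes we let the region shrink slowly, defining $\delta(\tau)$ by

$$\frac{d\delta}{d\tau}=-2C_1\,\omega(\delta)\,\delta,\qquad \delta(0)=\delta_0 .$$

Here $\delta_0$ is small enough for (18) to hold, and for $3C_1\omega(\delta_0)<\alpha$ and $\omega(\delta_0)<1/8$. Since $\omega>0$ we have $\delta(\tau)\to0$, and hence $\omega(\delta(\tau))\to0$. Consequently

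$$\int_0^\tau\omega\,d\tau'=o(\tau),\qquad \delta(\tau)=e^{-o(\tau)} . \tag{20}$$

Call the *outer region* the part of the periodic box at distance at least $R\sqrt{T-t}$ from the origin. We assume $\Lambda>4R$.

**Lemma 5.** *Suppose that at $\tau=0$ we have $|p|\le\delta_0$ and*

$$\text{(a) } |\nabla w|<M\ \text{everywhere},\qquad \text{(b) } |\nabla w|^2<\tfrac14\ \text{in the outer region},\qquad \text{(c) } q<\delta .$$

*Then the solution stays smooth, and (a)–(c) persist, up to and including the first time at which $|p|=\delta$. At that time $|p|-\delta$ has a positive derivative.*

*Proof.* Consider an interval, starting at $\tau=0$, on which $|p|\le\delta$ and (a)–(c) hold as weak inequalities. On it $w$ is admissible, so Lemma 4 and (19) apply. We show that the three inequalities are in fact strict.

If $q=\delta$, then

$$\tfrac12\,\partial_\tau(q^2-\delta^2)\le(3C_1\omega-\alpha)\,\delta^2<0 .$$

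So $q$ cannot reach $\delta$ from below.

By (i), $|\nabla w|<M$ for $y\le R$, and $|\nabla w|^2<1/4$ at $y=R$. In the outer region consider $X=|\nabla w|^2=(T-t)|\nabla_x\phi|^2$. Differentiating (3) gives

$$(\partial_t-\nabla_x^2)X\le\frac{2X^2-X}{T-t}.$$

The right side is negative when $X=1/4$. So $X$ cannot first attain this value at an interior point of the outer region. This proves (b), and with it (a).

A smooth solution of (3) continues for as long as its gradient is bounded. The interval can therefore end only when $|p|=\delta$. At that time (19) gives $\frac12\partial_\tau(|p|^2-\delta^2)\ge C_1\omega\,\delta^2>0$. ∎

### 4.6 THE PROBABILITY OF A NEAR COLLAPSE

Let $\mathcal E_r$ be the event that the solution is smooth up to $t=1$ and that $\|w(\tau_f)-U\|\le2\delta(\tau_f)$. We shall prove that

$$\mathrm{Prob}(\mathcal E_r)\ge r^{2\sigma+o(1)}\qquad(r\to0). \tag{21}$$

The argument combines a topological shooting method, familiar from the construction of blow-up solutions [18], with the trace formula for the growth of volumes [19].

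**A family of initial conditions.** We make the following choices, in order.

1. Take smooth, compactly supported tangent fields $h_j^0$ with $\|\sum_ja_j(h_j^0-\psi_j)\|\le|a|/20$ for all $a\in\mathbb R^N$.
2. Take $\delta_0$ small.
3. Take $\Lambda\ge\Lambda_0$ with $\Lambda_0$ large. Let $\phi_*$ be the periodic field obtained from (4) by multiplying $f$ by a smooth cut-off that equals one for $x\le\Lambda/8$ and zero for $x\ge\Lambda/4$. It equals $U$ for $x\le\Lambda/8$, and its gradient is $O(1/\Lambda)$ in the rest of the box.
4. Take trigonometric polynomials $h_j$ close in $C^2$ to the periodic extensions of the $h_j^0$.
5. Take a small $C^2$ ball $\mathcal N$ around $\phi_*$, and take $r$ small.

For $m\in\mathcal N$ and $|a|\le2\delta_0$, consider the initial condition

$$\phi(\mathbf x,0)=\frac{m+a\cdot h}{|m+a\cdot h|} .$$

Since $h^0$ is tangent, $(U+a\cdot h^0)/|U+a\cdot h^0|=U+a\cdot h^0+O(|a|^2)$. Hence

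$$\Big\|v(0)-\sum_ja_j\psi_j\Big\|\le\frac{\delta_0}{10}+C\delta_0^2+(\text{errors from choices 3–5})\le\frac{\delta_0}{2}.$$

It follows that

$$|p(0)-a|\le\delta_0/2,\qquad q(0)\le\delta_0/2 . \tag{22}$$

The initial field differs from $\phi_*$ in $C^2$ by $O(\delta_0)$, apart from errors that we can make arbitrarily small. So (a) and (b) hold at $\tau=0$, as does the bound on derivatives assumed in section 4.4. Choices 1–3 involve only $n$ and $d$, and so does $\Lambda_0$.

**Some members of the family survive.** Fix $m\in\mathcal N$. Let $\tau_a$ be the first time in $[0,\tau_f]$ at which $|p|\ge\delta$, with $\tau_a=\tau_f$ if there is none. By Lemma 5 the solution is smooth up to $\tau_a$, and any crossing is transversal. Therefore $\tau_a$ is continuous in $a$, and so is

$$\Phi(a)=\frac{p(\tau_a)}{\max\{\delta(\tau_a),\,|p(\tau_a)|\}} .$$

On the sphere $|a|=2\delta_0$, (22) gives $\tau_a=0$, and shows that $\Phi$ is homotopic there to $a/|a|$. By the theory of the degree, the image of $\Phi$ contains the open unit ball of $\mathbb R^N$.

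The preimage of that ball is the open set $\mathcal A(m)$ of those $a$ for which $|p|<\delta$ throughout $[0,\tau_f]$. On this set $\Phi=p(\tau_f)/\delta(\tau_f)$ is smooth, and $m+a\cdot h$ belongs to $\mathcal E_r$.

**The survivors have enough volume.** For $a\in\mathcal A(m)$, the fields $\eta_j=\partial w/\partial a_j$ are tangent to $w$ and satisfy

$$\partial_\tau\eta=\mathcal L\eta+|\nabla w|^2\eta+2(\nabla w\cdot\nabla\eta)\,w . \tag{23}$$

Let $\mathcal G=\det(\eta_i,\eta_j)$. It is bounded at $\tau=0$, and if it ever vanishes it remains zero. Otherwise, let $e_1,\dots,e_N$ be an orthonormal basis of the span of the $\eta_j$. Then $\frac12\partial_\tau\ln\mathcal G$ is the trace, in this basis, of the operator on the right of (23). The last term of (23) drops out because $e_i\cdot w=0$. Using (18),

$$\tfrac12\,\partial_\tau\ln\mathcal G=\sum_i\big[Q(e_i)+(De_i,e_i)\big]\le\sum_j\lambda_j\sum_i(e_i,\psi_j)^2+CN\omega\le\sigma+CN\omega .$$

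The last step uses Bessel's inequality and $\lambda_j\ge0$.

Since $p$ is an orthogonal projection, $|\det\partial p/\partial a|\le\mathcal G^{1/2}$. With (20), this gives

$$|\det\partial\Phi/\partial a|\le e^{\sigma\tau_f+o(\tau_f)}\quad\text{on }\mathcal A(m).$$

But $\Phi$ maps $\mathcal A(m)$ onto the unit ball. The volume of $\mathcal A(m)$ therefore satisfies

$$|\mathcal A(m)|\ge e^{-\sigma\tau_f-o(\tau_f)}=r^{2\sigma+o(1)}, \tag{24}$$

uniformly for $m\in\mathcal N$.

**The gaussian average.** The shift $m\to m+a\cdot h$ affects finitely many Fourier modes. These have a positive continuous joint density, and are independent of the other modes. They are also bounded on $\mathcal N$. Hence there is a $c>0$, independent of $r$, such that

$$\mathrm{Prob}(\mathcal E_r)\ge c\ \mathrm{Prob}\,(m\in\mathcal N,\ m+a\cdot h\in\mathcal E_r)$$

for all $|a|\le2\delta_0$. Integrating over $a$ and using (24), we obtain

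$$\mathrm{Prob}(\mathcal E_r)\ge c'\,\mathrm{Prob}(\mathcal N)\;r^{2\sigma+o(1)} .$$

Finally, $\mathrm{Prob}(\mathcal N)>0$. Indeed, $\phi_*$ can be approximated in $C^2$ by a trigonometric polynomial, the low modes of $m$ have a positive density, and its high modes are small in $C^2$ with high probability. This proves (21).

### 4.7 THE STRUCTURE FACTOR

Since $U$ is bounded and not constant, its Fourier transform is not supported at the origin alone. There is therefore a real Schwartz field $\zeta$, with transform supported in some shell $k_0<k<2k_0$, for which

$$I=\int d^dy\ \zeta\cdot U\ne0 .$$

Define

$$Y(\mathbf x)=\int d^dy\ \zeta(\mathbf y)\cdot\phi(\mathbf x+r\mathbf y,1).$$

On $\mathcal E_r$ the bounded field $w(\tau_f)$ is within $2\delta(\tau_f)$ of $U$ in the weighted norm, and $\delta(\tau_f)\to0$. So $|Y(\mathbf 0)|\ge|I|/2$ on $\mathcal E_r$ for small $r$.

Both the ensemble and the event of smoothness up to $t=1$ are translation invariant. On that event we may therefore replace $Y(\mathbf 0)^2$, inside the average, by its mean over the box. With $K=k_0/r$, Parseval's identity then gives

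$$\frac{I^2}{4}\,\mathrm{Prob}(\mathcal E_r)\ \le\ \frac{C}{V}\sum_{K\le k\le2K}S(\mathbf k,1).$$

The shell contains of order $VK^d$ wavevectors. By (21), $\bar S(K,1)\ge K^{-d-2\sigma-o(1)}$, and $d+2\sigma=\chi$ by (13). This proves Theorem 2. ∎

Two consequences should be noted. First, the tail is generated by the dynamics. The proof uses only initial conditions with $|m|>1/2$ everywhere, so it applies equally to the ensemble conditioned on that event. For that ensemble $S(\mathbf k,0)$ decreases faster than any power.

Secondly, $\sum_{\mathbf k}k^{2j}S(\mathbf k,t)$ diverges for $2j>\chi-d$. The pair correlation function is therefore not smooth at the origin for any finite $n>d$. For $d=3$ and $n=4$, for example, it cannot have six continuous derivatives there.

## 5. SUMMARY

We have extended the generalized Porod law, as a lower bound, in two directions. For $2\le n\le d$, the amplitude calculated from symmetric defects is the least that topology allows, whatever the dynamics. A measured amplitude therefore gives an upper bound on the defect density, and (12) quantifies the excess due to distortion.

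For $n>d$ and $3\le d\le6$, nonconserved dynamics produces at least a power-law tail, although no stable defects are present. In three dimensions the structure factor is at least of order $k^{-8}$ for $n=4$, and $k^{-8-2\kappa(n-4)}$ for larger $n$, up to a factor $k^{-o(1)}$. Exponential and stretched-exponential tails are excluded for this model. The exponent grows linearly with $n$, so the bound is consistent with the gaussian tail of the soluble limit $n=\infty$.

Theorem 2 has definite limits:

- It is a lower bound. I have not shown that $\chi$ is the exact exponent, which would require control of every other route to small scales.
- It concerns fixed-length spins with smooth initial conditions in a finite box. The exponent is independent of $\Lambda$, $t$ and $\Delta(\mathbf k)$, but the prefactor is not controlled uniformly in them. The corresponding statement for the infinite-volume scaling function remains a conjecture.
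- It says nothing about conserved dynamics, or about $d=1$ and $2$, where the simulations of [6] were performed. It also leaves out $d\ge7$, where solutions of the form (4) do not exist [11].

The number $\kappa$ is defined by the radial problem (5)–(6), and has not been evaluated here. The model $d=3$, $n=5$, for which $\chi=8+2\kappa$, is the simplest in which the new exponent could be tested.
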